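\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\title[The twistor spaces of all Joyce metrics]{The twistor spaces of all Joyce metrics:\\ a construction and a characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ol}{\overline}
\newcommand{\ra}{\rightarrow}
\newcommand{\set}{\,|\,}
\newcommand{\proofend}{\hfill$\square$}
\newcommand{\vsp}{\vspace{3mm}}
\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\LL}{\mathscr L}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{rmk}[prop]{Remark}

\begin{document}

\begin{abstract}
We construct, up to biholomorphism, the twistor space of every Joyce metric on $n\PP^2$, for all $n$ and all torus actions, together with its real structure and twistor lines. It is the quotient by an algebraic torus of an explicit Zariski open subset of an intersection of $n$ quadrics, and it is covered by $2n+4$ copies of $\CC^3$. This determines all linear systems on it. The construction also applies to orbifolds. We then prove that a compact twistor space belongs to a Joyce metric as soon as its half-anticanonical system contains one smooth toric surface. This confirms an expectation of N.\,Honda in a stronger form.
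\end{abstract}

\maketitle

\section{Introduction}
Joyce \cite{J95} attached a family of self-dual metrics to each effective action of a 2-torus on $n\PP^2$, and asked for a simple construction of their twistor spaces. Fujiki \cite{F00} described the torus orbits in these spaces and showed that $n\PP^2$ carries no other toric self-dual structures. Honda \cite{H06a,H06b} constructed the twistor spaces for $n=4$, by applying a sequence of blowing-ups, flops and contractions to their anticanonical models. For arbitrary $n$ he found projective models \cite{H08b} which are bimeromorphic to the twistor spaces, and pointed out that biholomorphic models were still missing. In another direction, Wright \cite{W09} showed that the metrics and their orbifold analogues are quaternionic quotients, in the sense of \cite{J91}, of quaternionic projective spaces by tori.

In this paper we give algebraic biholomorphic models for all $n$ and all torus actions. In Section 2, after recalling the metrics in \S 2.1, we consider the affine variety
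$$
z_jz_{j+k}=u_1-\lambda_ju_0\qquad(1\le j\le k=n+2),
$$
and its open subset on which $k-1$ cyclically consecutive coordinates $z_j$ are non-zero. The twistor space is the quotient of this open set by an algebraic torus of dimension $n+1$ (Theorem \ref{thm-main}). No further modification is needed, and the twistor lines are images of 2-dimensional linear subspaces. The proof works equally for orbifolds.

The quadrics and the group are the twistorial counterpart of the quotient of Joyce and Wright, and the description of the 4-manifold in \S 2.3 should be regarded as a form of Wright's theorem. What we add is the global complex statement: we determine the open set, prove that the complex torus acts properly on it, and prove that its orbit space is exactly the twistor space. This is not an instance of the usual comparison between symplectic and algebraic quotients, since for $n\ge2$ the result is not K\"ahler \cite{Hi81}.

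In Section 3 we read off the sections of all line bundles, and decide for which $p$ the system $|(-p/2)K_Z|$ gives a bimeromorphic map (Theorem \ref{thm-cox}). The anticanonical models of \cite{H06a,H06b} are the case $n=4$, $p=2$.

In Section 4 we drop the hypothesis of symmetry. Honda \cite[\S 2.2]{H11} expected that a twistor space on $n\PP^2$ belongs to a Joyce metric whenever $|(-1/2)K_Z|$ has a real irreducible member which is a toric surface. Real irreducible members are smooth \cite{PP94}. We prove that one smooth toric member suffices, whether or not it is real, and with no assumption on the topology of the compact 4-manifold (Theorem \ref{thm-char}).

A reader who only wants the construction will find it at the beginning of \S 2.2. Section 4 is independent of Section 3.

\vsp\noindent
{\bf Notations and Conventions.}
We put $K=U(1)^2\subset G=(\CC^*)^2$, and $c^v=(c^a,c^b)\in G$ for $c\in\CC^*$ and $v=(a,b)\in\ZZ^2$. The connected sum of $n$ complex projective planes is $n\PP^2$, with $0\PP^2=S^4$. Joyce's non-simply connected examples are not considered. On a twistor space, $F=(-1/2)K_Z$ is the natural square root of the anticanonical bundle and $\sigma$ is the real structure. A bar denotes the conjugate of a subvariety or a line bundle under $\sigma$. A twistor line is a fiber of the twistor fibration, and the degree of a line bundle is its degree on such a line. Non-zero effective divisors have positive degree, so those of degree one are irreducible.

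\section{A quotient construction of the twistor spaces}
\subsection{Review of Joyce metrics}
Let $k=n+2\ge2$. We fix real numbers $\lambda_1<\dots<\lambda_k$ and vectors $v_1,\dots,v_k\in\ZZ^2$ with $\det(v_i,v_j)>0$ for $i<j$. We put
$$
v_{j+k}=-v_j,\qquad d_j=v_{j+1}-v_j,
$$
and read subscripts modulo $2k$. Any $k$ consecutive vectors $v_j$ lie in an open half-plane. We call $v$ {\em nonsingular} if $\det(v_j,v_{j+1})=1$ for all $j$.

Let $\Omega$ be the upper half-plane and $\ol\Omega=\Omega\cup\RR\cup\{\infty\}$. Let $M(v)$ be obtained from $\ol\Omega\times K$ by collapsing the circle subgroup generated by $v_j$ over the boundary arc from $\lambda_{j-1}$ to $\lambda_j$ (with $\lambda_0=\lambda_k$), and the whole of $K$ over each $\lambda_j$. For $(w,e^{i\theta})\in\Omega\times K$, where $\theta\in\RR^2$, put
$$
\varepsilon_j=\frac{w-\lambda_j}{|w-\lambda_j|},\qquad \Phi=\frac12\sum_{j=1}^k\varepsilon_jd_j\in\CC^2 .
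$$
The vectors $\Phi$ and $\ol\Phi$ are linearly independent (see \S 2.4). Hence $2\,d\theta=\ol\psi\,\Phi+\psi\,\ol\Phi$ defines a complex 1-form $\psi$. The {\em Joyce metric} with data $(v,\lambda)$ is
\begin{equation}\label{joyce}
g=\frac{|dw|^2}{(\operatorname{Im}w)^2}+|\psi|^2 .
\end{equation}
This is the formula of \cite[Theorem 3.3.1]{J95} in complex notation; see also \cite[\S 3]{HV12}.

\begin{prop}\label{prop-known}
(i) \cite{J95} If $v$ is nonsingular, then $M(v)\simeq n\PP^2$ and the conformal class of \eqref{joyce} extends to a smooth self-dual structure on it. Every effective $K$-action on $n\PP^2$ arises from such a $v$.
(ii) \cite{F00} A compact connected self-dual manifold with non-zero Euler number and an effective conformal $K$-action is isomorphic to one of these.
\end{prop}

General $v$ give orbifolds. By \cite[Theorem A]{W08}, Joyce's construction then accounts for all compact toric self-dual orbifolds with positive orbifold Euler number.

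\subsection{The quotient and its affine charts}
For $u=(u_0,u_1)$ and $1\le j\le k$ put $\ell_j(u)=u_1-\lambda_ju_0$ and $\ell_{j+k}=-\ell_j$. Let $Y\subset\CC^{2k}\times\CC^2$ be defined by
\begin{equation}\label{quadrics}
z_jz_{j+k}=\ell_j(u)\qquad(1\le j\le k).
\end{equation}
As $z$ determines $u$, we also regard $Y$ as an intersection of $n$ quadrics in $\CC^{2k}$. We set
$$
Y_a=\{z\in Y\set z_j\ne0\text{ for }a<j<a+k\},\qquad Y^\circ=\bigcup_{a\in\ZZ/2k}Y_a .
$$
Every point of $Y$ with $u\neq0$ lies in $Y^\circ$, since at most one of $\ell_1,\dots,\ell_k$ vanishes there.

Let $T\subset(\CC^*)^{2k}$ be the $(k+1)$-dimensional torus of those $t$ for which $\tau(t):=t_jt_{j+k}$ is independent of $j$. It acts on $Y$ by $z_j\mapsto t_jz_j$, $u\mapsto\tau u$. We define $\rho:T\ra G$ by
\begin{equation}\label{rho}
\rho(t)=\prod_{j=1}^k(t_{j-1}/t_j)^{v_j}=\tau^{v_1}\prod_{j=1}^kt_j^{d_j}.
\end{equation}
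The first product may be taken over any $k$ consecutive subscripts. Put
$$
H=\ker\rho,\qquad Z(v,\lambda)=Y^\circ/H .
$$
The group $H$ contains the scalars $\CC^*$, and $G=T/H$ acts on $Z(v,\lambda)$. The anti-linear map
$$
J:(z_j,z_{j+k})\longmapsto(\ol z_{j+k},-\ol z_j)\quad(1\le j\le k),\qquad u\longmapsto-\ol u
$$
preserves $Y^\circ$, normalizes $H$ and has square $-1$. So it induces an anti-holomorphic involution $\sigma$ of $Z(v,\lambda)$. Finally, for $w\in\ol\Omega$ define $s(w)\in\CC^{2k}$ by
$$
s_j=\sqrt{w-\lambda_j},\qquad s_{j+k}=is_j\qquad(1\le j\le k),
$$
where the roots lie in the closed first quadrant, and $s_j=1$ if $w=\infty$. The rest of this section is devoted to the following result.

\begin{thm}\label{thm-main}
(i) $Z(v,\lambda)$ is a complex orbifold, covered by $2k$ open sets $Y_a/H\simeq\CC^3/\Gamma_a$, where $\Gamma_a$ has order $\det(v_a,v_{a+1})$.
(ii) It is compact, and with the real structure $\sigma$ it is the twistor space of a self-dual orbifold $M$.
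(iii) The twistor lines are the $K$-translates of the images of the planes $\CC s(w)+\CC\ol{s(w)}$, $w\in\ol\Omega$. This gives a homeomorphism $M(v)\ra M$, under which the conformal structure on $\Omega\times K$ is that of \eqref{joyce}.
(iv) If $v$ is nonsingular, $Z(v,\lambda)$ is the twistor space of the Joyce metric on $n\PP^2$ with data $(v,\lambda)$. In particular, this twistor space is a smooth complete algebraic variety covered by $2n+4$ copies of\, $\CC^3$.
\end{thm}

Assertion (i) follows from the next two lemmas. In both of them $\lambda_1,\dots,\lambda_k$ may be any distinct {\em complex} numbers, which will be used in Section 4. Each character of $H$ defines a line bundle (in the orbifold sense) on the quotient, whose sections are the functions on $Y^\circ$ of that weight. We write $F$ for the bundle defined by $\tau$.

\begin{lemma}\label{lemma-chart}
$Y^\circ$ is a connected manifold of dimension $k+2$. The homomorphism $(t_{a+1},\dots,t_{a+k-1}):H\ra(\CC^*)^{k-1}$ is surjective, its kernel $\Gamma_a$ has order $\det(v_a,v_{a+1})$, and $Y_a/H\simeq\CC^3/\Gamma_a$. The canonical bundle of the quotient is $-2F$.
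\end{lemma}

\noindent Proof.
On the 2-dimensional subtorus $\{t_{a+1}=\dots=t_{a+k-1}=1\}$ of $T$ we have $\rho(t)=t_a^{v_{a+1}}t_{a+k}^{v_a}$. This is an isogeny onto $G$ of degree $\det(v_a,v_{a+1})$, which gives the assertion on $H$.

On $Y_a$, all but one of the equations \eqref{quadrics} can be solved for $z_{j+k}$, $a<j<a+k$. The remaining one can be solved for $u_1$. Hence the equations are transversal there, and $Y_a\simeq(\CC^*)^{k-1}\times\CC^3$, with coordinates $z_a,z_{a+k},u_0$ on the second factor. Normalizing the first factor by $H$ gives $Y_a/H\simeq\CC^3/\Gamma_a$. The points with all $z_j\neq0$ are dense in every $Y_a$, so $Y^\circ$ is connected.

The residue of $dz_1\cdots dz_{2k}\,du_0\,du_1/\prod_{j=1}^k(z_jz_{j+k}-\ell_j)$ is a nowhere vanishing form of top degree on $Y^\circ$, of weight $\tau^2$. Its contraction with a basis of the Lie algebra of $H$ trivializes $K_{Z(v,\lambda)}+2F$.
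\proofend

\begin{lemma}\label{lemma-proper}
$H$ acts properly on $Y^\circ$. In particular the quotient is Hausdorff.
\end{lemma}

\noindent Proof.
Suppose that $t^\nu\in H$, that $z^\nu$ converges in $Y_a$, and that $t^\nu z^\nu$ converges in $Y_b$. We must show that $\log|t^\nu|\in\RR^{2k}$ is bounded along a subsequence. After a small perturbation all $z_j^\nu$ are non-zero. The two sequences give the same points $[u^\nu]\in\PP^1$. Passing to a subsequence, we can suppose that $|\ell_j(u^\nu)|/|u^\nu|$ is bounded away from zero for all $j$ outside one class modulo $k$. Only absolute values will be used, so after a cyclic renumbering this is the class of $0$.

For $p\in\RR^{2k}$ put
$$
\gamma(p)=p_1+p_{k+1},\qquad\delta(p)=p_0+p_k-\gamma(p),\qquad x(p)=\sum_{j=1}^k(p_{j-1}-p_j)v_j .
$$
Let $P_a$ be the polyhedral cone defined by
$$
p_j\ge0\ \ (\text{all }j),\quad\delta\ge0,\quad p_j+p_{j+k}=\gamma\ \ (0<j<k),\quad p_j=0\ \ (a<j<a+k).
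$$
By \eqref{quadrics}, the vectors $-\log|z^\nu|$ satisfy these conditions up to bounded errors. Hence they stay at bounded distance from $P_a$. Likewise $-\log|t^\nu z^\nu|$ stays at bounded distance from $P_b$. The difference $\log|t^\nu|$ lies in the kernel of $(\delta,x)$. It is therefore enough to show that $(\delta,x)$ is injective on $\bigcup_aP_a$. Indeed, the closed cone $P_a-P_b$ then meets the kernel only in $0$, so that $|p|\le\text{const}\cdot|(\delta,x)(p)|$ on it.

Fix the value $\delta\ge0$. A point of $P_a$ is then determined by $(p_a,p_{a+k})$, and
$$
x=\begin{cases}
p_kv_0+p_0v_1&(a=0),\\
\delta v_1+p_{a+k}v_a+p_av_{a+1}&(0<a<k),\\
(\delta-p_0)v_0+(\delta-p_k)v_1&(a=k),\\
\delta v_0+p_{a+k}v_a+p_av_{a+1}&(k<a<2k).
\end{cases}
$$
Thus $x$ is injective on each of these $2k$ slices. Write $x=\alpha v_0+\beta v_1$. The images for $a=0$ and $a=k$ are
$$
\{\alpha,\beta\ge0,\ \alpha+\beta\ge\delta\}\quad\text{and}\quad\{\alpha,\beta\le\delta,\ \alpha+\beta\le\delta\}.
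$$
The other images subdivide the quadrants $\{\alpha\le0,\beta\ge\delta\}$ and $\{\alpha\ge\delta,\beta\le0\}$ into sectors. So the images overlap only on the segment $[\delta v_0,\delta v_1]$ and on the rays, of direction $v_a$, which separate the $(a-1)$-th image from the $a$-th. Over the segment every preimage has $\gamma=0$. It is then supported on $\{0,k\}$ and determined by $x=p_kv_0+p_0v_1$. Over the ray of direction $v_a$, both preimages satisfy $p_j=0$ for $a\le j<a+k$. They lie in $P_{a-1}\cap P_a$, and so they coincide.
\proofend

\subsection{The twistor fibration}
For $1\le j\le k$ consider the Hopf maps and their lengths,
$$
\mu_j(z)=\big(|z_{j+k}|^2-|z_j|^2,\ 2z_jz_{j+k}\big)\in\RR\times\CC=\RR^3,\qquad N_j=|z_j|^2+|z_{j+k}|^2 ,
$$
and put $N_{j+k}=N_j$. Let $R$ be the set of $z\ne0$ in $\CC^{2k}$ for which
\begin{equation}\label{real}
\mu_j(z)=\xi_1-\lambda_j\xi_0\quad(1\le j\le k)\qquad\text{for some }\xi_0,\xi_1\in\RR^3 .
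\end{equation}
Equivalently, $z\in Y\backslash\{0\}$ and there is $r\in\RR^2$ with $|z_{j+k}|^2-|z_j|^2=\ell_j(r)$ for all $j$. The group $\mathbf H^*$ of non-zero quaternions $\alpha+\beta J$ acts on all $\mu_j$ by the same similarity of $\RR^3$, so it preserves $R$.

We have $R\subset Y^\circ$. For if $z\in R$ has $u=0$, then $r\ne0$, and $z_j\ne0$ exactly when $\ell_j(r)<0$. Since $\ell_1,\dots,\ell_{2k}$ are cyclically ordered in the plane of real linear forms, this happens for at least $k-1$ consecutive $j$.

Put
$$
T_c=\{t\in T\set |t_j|=1,\ \tau=1\},\quad H_c=H\cap T_c,\quad H_+=\{t\in H\set t_j>0,\ \tau=1\}.
$$
Then $T_c$ commutes with $J$ and preserves each $\mu_j$. We have $\rho(T_c)=K$, and polar decomposition gives $H=H_+\times\CC^*H_c$. The Lie algebra of $H_+$ is the $n$-dimensional space
$$
\mathfrak h=\{b\in\RR^{2k}\set b_{j+k}=-b_j,\ x(b)=0\},
$$
with $x$ as in the last proof. The next lemma extends Joyce's non-degeneracy result \cite[Lemma 3.3.3]{J95} to all points of $R$.

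\begin{lemma}\label{lemma-sign}
Let $z\in R$ and $b\in\mathfrak h$. If there is $r'\in\RR^2$ with $b_jN_j=\ell_j(r')$ for all $j$, then $b=0$.
\end{lemma}

\noindent Proof.
It suffices to find $k$ consecutive subscripts along which $b_j$ is weakly monotone. Indeed, $c_j=b_{j-1}-b_j$ then has a constant weak sign for $k-1$ consecutive $j$. The values of $c_j$ at the two neighboring subscripts are opposite, so the same holds for $k$ consecutive $j$. The sum of $c_jv_j$ over these $j$ is $x(b)=0$, and these $v_j$ lie in an open half-plane. Hence all $c_j$ vanish, and $b_{j+k}=-b_j$ gives $b=0$.

By \eqref{real}, $N_j=|\ell_j(\xi_0,\xi_1)|$. If $\xi_0$ and $\xi_1$ are independent, this is the length of $\ell_j$ for a Euclidean norm. Hence $b_j=c\cos\vartheta_j$ for a constant $c$ and increasing angles $\vartheta_j$ $(j\in\ZZ)$ with $\vartheta_{j+k}=\vartheta_j+\pi$. We take the $k$ subscripts with $\vartheta_j\in[0,\pi)$.

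Otherwise $N_j=|\ell_j(r_0)|$ for some $r_0\ne0$. Along the consecutive subscripts with $\ell_j(r_0)>0$, the ratio $b_j=\ell_j(r')/\ell_j(r_0)$ is monotone. There are $k$ such subscripts unless $\ell_i(r_0)=0$ for some $i$. In that case $\ell_i(r')=0$, so $r'$ is a multiple of $r_0$. Then $b_j$ is constant for $i<j<i+k$, hence monotone for $i\le j<i+k$.
\proofend

\begin{lemma}\label{lemma-slice}
$R$ is a submanifold of\, $Y^\circ$, and the action map $H_+\times R\ra Y^\circ$ is a diffeomorphism.
\end{lemma}

\noindent Proof.
$R$ is the zero set of the map
$$
Y^\circ\ra\RR^k/\{(\ell_j(r))_j\set r\in\RR^2\}\simeq\RR^n,\qquad z\longmapsto(|z_{j+k}|^2-|z_j|^2)_j .
$$
At a point of $R$ its derivative along the $H_+$-orbit is $b\mapsto(-2b_jN_j)_j$, which is an isomorphism by Lemma \ref{lemma-sign}. Hence $R$ is smooth and the action map is a local diffeomorphism. The map is proper by Lemma \ref{lemma-proper}, because $R$ is the cone over a compact subset of $Y^\circ$ and $\RR_{>0}\times H_+$ is closed in $H$. So it is a finite covering.

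To find the degree, take the point with $z_1=\dots=z_{k-1}=1$ and all other coordinates zero. A point of its $H_+$-orbit lies in $R$ if and only if $(z_1,\dots,z_{k-1})$ is a positive multiple of $(\sqrt{\lambda_k-\lambda_j})_{0<j<k}$. By Lemma \ref{lemma-chart}, $\RR_{>0}\times H_+$ acts simply transitively on the positive vectors $(z_1,\dots,z_{k-1})$. So exactly one element of $H_+$ moves our point into $R$, and the degree is one.
\proofend

\vsp\noindent
{\bf Proof of (ii) of Theorem \ref{thm-main}.}
By Lemma \ref{lemma-slice}, $Z(v,\lambda)=R/\CC^*H_c$, which is compact. Put $M=R/\mathbf H^*H_c$. The map $R/\CC^*\ra R/\mathbf H^*$ is a smooth fiber bundle over a manifold of dimension $n+4$. Its fibers are the projective lines of the planes $\CC z+\CC Jz$.

If $t\in H_c$ preserves such a plane, it has an eigenvector in it, say in $Y_a$ and with eigenvalue $c$. Then $c^{-1}t\in\Gamma_a$. Since $\tau(t)=1$, this leaves finitely many $t$, and only $t=\pm1$ if $v$ is nonsingular. Thus $M$ is a 4-dimensional orbifold, and a manifold if $v$ is nonsingular.

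Let $\Sigma\subset R/\mathbf H^*$ be a local slice for the $H_c$-action, and $Z_\Sigma\ra\Sigma$ the restriction of the bundle. By Lemma \ref{lemma-slice}, $Z_\Sigma$ is transversal and of complementary dimension to the $H$-orbits in $Y^\circ/\CC^*$. Hence it is a complex 3-fold, which uniformizes an open set of $Z(v,\lambda)$. Its fibers are holomorphic, and $\sigma$ acts on them as the antipodal map.

Since $\tau$ has weight two on the scalars, $F$ has degree two on a fiber. By Lemma \ref{lemma-chart} the normal bundle $\mathscr N$ of the fiber also has degree two. Non-zero tangent vectors of $\Sigma$ give nowhere vanishing real holomorphic sections of $\mathscr N$, and these generate $\mathscr N$. So $\mathscr N$ is $\mathscr O(1)^{\oplus2}$ or $\mathscr O\oplus\mathscr O(2)$. In both cases $h^0(\mathscr N)=4$, so every real section comes from a tangent vector. In the second case the subbundle $\mathscr O(2)$ is real, and it would have a non-zero real section with zeros. Therefore $\mathscr N\simeq\mathscr O(1)^{\oplus2}$.

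By the inverse twistor construction \cite{AHS78}, $Z_\Sigma$ is the twistor space of a self-dual structure on $\Sigma$, whose complex null vectors are the sections of $\mathscr N$ having a zero. This description is intrinsic, so the structures patch together on $M$.
\proofend

\subsection{Identification of the metric}
We compute the conformal structure by restricting suitable coordinates to the twistor lines. Related functions on twistor lines are used in \cite{DF06,W08}.

\vsp\noindent
{\bf Proof of (iii) of Theorem \ref{thm-main}.}
The fibers of $(\mu_1,\dots,\mu_k)$ are the $T_c$-orbits. Hence $M/K$ is the space of non-zero pairs $(\xi_0,\xi_1)$ modulo rotations and dilations. The vector $s(w)$ satisfies \eqref{real} with $\xi_0=(0,2i)$ and $\xi_1=(0,2iw)$, and with $\xi_0=0$ if $w=\infty$. Each class of pairs occurs for exactly one $w\in\ol\Omega$. Since $Js=-i\ol s$, the twistor lines are as stated, and we obtain a continuous surjection $\ol\Omega\times K\ra M$.

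The stabilizer in $K$ of the point given by $z\in R$ consists of the $\rho(t)$, where $t\in T_c$ satisfies $tz=qz$ for a unit quaternion $q$. The rotation defined by $q$ must fix $\xi_0$ and $\xi_1$. If $w\in\Omega$, this forces $q=\pm1$ and $t=\pm1$, so the stabilizer is trivial. If $w$ lies in the open arc from $\lambda_{a-1}$ to $\lambda_a$, we can choose $z$ with $u=0$ whose non-zero coordinates are $z_a,\dots,z_{a+k-1}$. Then $q\in U(1)$ is arbitrary, $t_a=\dots=t_{a+k-1}=q$, and $\rho(t)=q^{-2v_a}$. By continuity the points over the $\lambda_j$ are fixed. So we obtain a homeomorphism $M(v)\ra M$.

Where $u_0$ and all $z_j$ are non-zero, put
$$
\lambda=\frac{u_1}{u_0},\qquad\eta=\frac12\sum_{j=1}^kd_j\log\frac{z_j}{z_{j+k}} .
$$
The level sets of $\lambda$ there are $T$-orbits, and by \eqref{rho} an element $t$ translates $\eta$ by $\log\rho(t)$. So $(\lambda,\eta)$ are local coordinates on $Z(v,\lambda)$. Parametrize the twistor line over $(w,e^{i\theta})\in\Omega\times K$ by the translate of $s+\zeta\ol s$. On this line
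$$
\zeta^2=\frac{\lambda-w}{\lambda-\ol w},\qquad\eta=i\theta+\frac12\sum_{j=1}^kd_j\log\frac{1+\kappa_j}{1-\kappa_j}+\text{const},\qquad\kappa_j=\zeta\ol\varepsilon_j,
$$
and we have
$$
\kappa_j^2=\frac{(\lambda-w)(\ol w-\lambda_j)}{(\lambda-\ol w)(w-\lambda_j)},\qquad1-\kappa_j^2=\frac{(w-\ol w)(\lambda-\lambda_j)}{(\lambda-\ol w)(w-\lambda_j)} .
$$
Differentiating with $\lambda$ fixed, we obtain
$$
d\log\frac{1+\kappa_j}{1-\kappa_j}=\frac{\kappa_j\,d\log\kappa_j^2}{1-\kappa_j^2}=\frac{\zeta\varepsilon_j\,d\ol w-\zeta^{-1}\ol\varepsilon_j\,dw}{w-\ol w}.
$$

For $c\in\CC^*$, apply Lemma \ref{lemma-sign} to $z=s(w)$ and the non-zero vector given by $b_j=-b_{j+k}=\operatorname{Re}(c\varepsilon_j)$. It shows that $2\operatorname{Re}(c\Phi)=x(b)\ne0$. So $\Phi$ and $\ol\Phi$ are independent, as claimed in \S 2.1. The normal section defined by a tangent vector of $\Omega\times K$ is now given by
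$$
-2i\,d\eta=\Big(\ol\psi-\zeta\frac{d\ol w}{\operatorname{Im}w}\Big)\Phi+\Big(\psi+\zeta^{-1}\frac{dw}{\operatorname{Im}w}\Big)\ol\Phi .
$$
For a complexified tangent vector, this vanishes at $\zeta$ if and only if both brackets vanish. In that case $\psi\ol\psi+dw\,d\ol w/(\operatorname{Im}w)^2=0$. As $\zeta$ varies these vectors fill an open part of the null cone. Hence the null cone is that of \eqref{joyce}.
\proofend

\vsp\noindent
{\bf Proof of (iv) of Theorem \ref{thm-main}.}
Give $M(v)$ the smooth conformal structure of Proposition \ref{prop-known} (i). The homeomorphism $M(v)\ra M$ is smooth and conformal outside finitely many surfaces. The fourth power of the norm of its differential is a constant multiple of its Jacobian, and so is integrable. As the surfaces have codimension two, the homeomorphism is of class $W^{1,4}$, and therefore 1-quasiconformal. Such a homeomorphism of smooth Riemannian manifolds is a smooth conformal diffeomorphism \cite{LF76}. The last assertion follows from (i) and (ii).
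\proofend

\section{The linear systems on the twistor spaces}
In this section $v$ is nonsingular and $Z=Z(v,\lambda)$. For $m\in\ZZ^2$ put
$$
\|m\|=\frac12\sum_{j=1}^k|\langle m,d_j\rangle|,\qquad x_m=\prod_{j=1}^{2k}z_j^{\max(0,\langle m,d_j\rangle)} .
$$
The first formula defines a norm, which is integral on $\ZZ^2$ because $d_1+\dots+d_k=-2v_1$.

\begin{thm}\label{thm-cox}
(i) $\operatorname{Pic}Z$ is the character group of $H$, and
$$
\bigoplus_{\LL\in\operatorname{Pic}Z}H^0(Z,\LL)=\CC[z_1,\dots,z_{2k},u_0,u_1]/(z_jz_{j+k}-\ell_j(u)\set1\le j\le k).
$$
(ii) The monomials $u_0^au_1^bx_m$ with $a+b+\|m\|=p$ form a basis of $H^0(Z,pF)$. In particular
$$
h^0(pF)=\sum_{m\in\ZZ^2}\max(0,\,p+1-\|m\|).
$$
(iii) Let $p\ge1$, and let $r$ be the dimension of the span of $\{m\in\ZZ^2\set\|m\|\le p\}$. The image of the meromorphic map associated to $|pF|$ has dimension $r+1$. If $r=2$, the map is bimeromorphic onto its image.
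\end{thm}

The form of the relations in (i) agrees with the general description of Cox rings for torus actions of complexity one by Hausen and S\"u\ss\ \cite{HS10}. Subsystems of $|pF|$ which are invariant under an isotropy circle were found by Honda \cite{H08a}.

\vsp\noindent Proof.
Since $Z$ is a complete variety, its line bundles and their sections are algebraic. The divisors $D_j=\{z_j=0\}$ have degree one, so they are irreducible. The complement of $D_1\cup\dots\cup D_{k-1}$ is $Y_0/H\simeq\CC^3$. Hence these divisors form a basis of $\operatorname{Pic}Z$. By Lemma \ref{lemma-chart} the corresponding characters $t_1,\dots,t_{k-1}$ form a basis of the character group of $H$.

The set $Y\backslash Y^\circ$ is contained in $Y\cap\{u=0\}$, which has dimension $k$. Thus $Y$ is a complete intersection of dimension $k+2$ which is smooth in codimension one. So it is normal, and regular functions on $Y^\circ$ extend to $Y$. This proves (i).

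The ring in (i) has a basis consisting of the monomials $u_0^au_1^b\prod z_j^{c_j}$ with $c_jc_{j+k}=0$ for all $j$. The $T$-weight of such a monomial is a power of $\tau$ times $\prod_{j=1}^kt_j^{c_j-c_{j+k}}$. It restricts to $\tau^p$ on $H$ if and only if it equals $\tau^p\rho^m$ for some character $m\in\ZZ^2$ of $G$. By \eqref{rho}, and by comparing weights on the scalars, this means that $c_j-c_{j+k}=\langle m,d_j\rangle$ and $a+b+\|m\|=p$. This proves (ii).

By (ii), the function field of the image is generated by $u_1/u_0$ and the functions $x_m/u_0^{\|m\|}$ with $\|m\|\le p$. The first separates general $G$-orbits, and on each such orbit the others are non-zero multiples of the characters $m$. This gives the dimension. It also shows that the map is bimeromorphic if these $m$ generate $\ZZ^2$. If $r=2$, choose independent $m,m'$ of norm at most $p$ with $|\det(m,m')|$ minimal. By convexity the triangle $0,m,m'$ contains no further lattice point, so $m,m'$ is a basis of $\ZZ^2$.
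\proofend

\begin{rmk}{\rm
We have $x_mx_{-m}=\prod_{j=1}^k\ell_j(u)^{|\langle m,d_j\rangle|}$. Two such equations, for a suitable basis $m,m'$, define the projective models of \cite{H08b}. For Type I of \cite{H06a} we may take
$$
(v_1,\dots,v_6)=\big((1,0),(1,1),(0,1),(-1,2),(-2,3),(-1,1)\big).
$$
The non-zero vectors of norm at most two are $\pm m=\pm(1,0)$ and $\pm m'=\pm(1,1)$, all of norm two. Hence $h^0(-K_Z)=7$. The anticanonical model is defined by the conic relation among $u_0^2,u_0u_1,u_1^2$ together with
$$
x_mx_{-m}=\ell_2\ell_3\ell_4\ell_5,\qquad x_{m'}x_{-m'}=\ell_5\ell_6\ell_1\ell_2 .
$$
Up to numbering and signs these are the equations of \cite{H06a}. The 3-fold built there in six steps is the blowing-up of $Z(v,\lambda)$ along $u_0=u_1=0$. For Type II one finds $\|(a,b)\|=|a|+|b|+|a-b|$ and $h^0(-K_Z)=9$, as in \cite{H06b}.
}\end{rmk}

\section{A characterization of Joyce metrics}
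In this section $Z$ is the twistor space of an arbitrary compact connected self-dual manifold $M$. No group is assumed to act on it.

\begin{thm}\label{thm-char}
$Z$ is the twistor space of a Joyce metric on some $n\PP^2$ if and only if some member of\, $|F|$ is a smooth toric surface.
\end{thm}

The necessity is due to Fujiki \cite{F00}. For the converse we fix a smooth toric surface $S\in|F|$, and denote by $C=\sum C_j$ its cycle of invariant curves. We shall extend the halves of $C$ to divisors on $Z$, and use their equations as the coordinates $z_j$ of Section 2.

\subsection{Divisors of degree one}
The smooth members of $|F|$ form a non-empty Zariski open set, so one of them, say $S_0$, is real. It is rational, being a deformation of $S$. Put $n=b_2(M)$. The following facts are essentially known \cite{G91,Hi80,Kr98,PP94}. We give the argument because nothing is assumed about $M$.

\begin{prop}\label{prop-basic}
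(i) $M$ is simply connected and its conformal class contains a metric of positive scalar curvature. We have $H^1(\mathscr O_Z)=H^2(\mathscr O_Z)=0$, and $H^1(Z,\LL)=0$ if $\deg\LL\le-2$.
(ii) $K_{S_0}^2=8-2n$, and $S_0$ has a real ruling over $\PP^1$ whose real fibers are twistor lines. If $f$ is the class of a fiber, every real irreducible curve $\Gamma\subset S_0$ is one of these lines or satisfies $\Gamma\cdot f\ge2$. For all $A\in\operatorname{Pic}S_0$ the number $A\cdot\ol A$ is even.
(iii) The restriction $\operatorname{Pic}Z\ra\operatorname{Pic}S_0$ is injective. Its image contains every class $A$ with $A+\ol A=-K_{S_0}$.
\end{prop}

\noindent Proof.
A real section defining $S_0$ corresponds to an anti-self-dual 2-form $\omega$ satisfying the twistor equation \cite{Hi80}. Over a point of $M$, the surface $S_0$ consists of $\pm\omega/|\omega|$ if $\omega\ne0$, and of the whole twistor line if $\omega=0$. Since $S_0$ is connected, $\omega$ has a zero and $S_0$ contains a twistor line $L$.

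The lifts of $S_0$ to the universal covering of $Z$ are disjoint compact divisors of positive degree, so each meets every twistor line. One of them contains such a line. Hence there is only one lift, and $M$ is simply connected. The Weitzenb\"ock formula shows that $\int|\nabla\omega|^2$ is a positive multiple of $\int\mathrm{scal}\,|\omega|^2$ (cf.\ \cite{G91}). If the class contained a metric with $\mathrm{scal}\le0$, then $\omega$ would be parallel and have no zero. So it contains one with $\mathrm{scal}>0$. The rest of (i) is Hitchin's vanishing theorem \cite{Hi80} (see also \cite{Kr98}). In particular $b_-(M)=0$ and $\operatorname{Pic}Z=H^2(Z,\ZZ)$. The standard formula for $c_1(Z)^3$ gives $K_{S_0}^2=F^3=8-2n$.

By adjunction $L^2=0$ on $S_0$, so $|L|$ is a real ruling. In the circle of its real fibers, the twistor lines form an open set by deformation theory, and a closed set by compactness of $M$. So all real fibers are twistor lines. They have no real points. Hence $\Gamma\cdot f$ is even for a real irreducible curve $\Gamma$, and if it is zero then $\Gamma$ is a real fiber.

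The singular fibers occur in conjugate pairs. Contracting conjugate pairs of $(-1)$-curves in them, we reach a Hirzebruch surface. It is $\PP^1\times\PP^1$, since a negative section would be real. Conjugation fixes the fiber class and the canonical class, so it acts trivially on the Picard group of this surface. Thus $\operatorname{Pic}S_0$ is the orthogonal sum of this even lattice and the span of exceptional classes $E_i,\ol E_i$ $(1\le i\le n)$. This proves (ii).

The classes with $\ol A=-A$ form the lattice spanned by the $E_i-\ol E_i$, of rank $n$ and discriminant $\pm2^n$. The line bundles of degree zero on $Z$ form the group $H^2(M,\ZZ)$, and they restrict into this lattice. Since $S_0\ra M$ has degree $\pm2$, the restriction multiplies the unimodular intersection form of $M$ by $\pm2$. Comparing discriminants, we see that it is an isomorphism onto the lattice. A line bundle which is trivial on $S_0$ has degree zero, so the injectivity in (iii) follows. Finally, since $H^3(M,\ZZ)=0$, there is a line bundle $\LL_0$ of degree one. It satisfies $\LL_0+\ol\LL_0=F$, because $2\LL_0-F$ has degree zero. If $A+\ol A=-K_{S_0}$, then $A-\LL_0|_{S_0}$ lies in the above lattice. This proves (iii).
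\proofend

\vsp
A path of smooth members from $S$ to $S_0$ identifies $\operatorname{Pic}S$ with $\operatorname{Pic}S_0$. The identification preserves intersection numbers, restrictions from $Z$, and the class of any curve lying on all members of the path. Through it we use $f$ and the conjugation on $\operatorname{Pic}S$ as well. Since $K_S^2=8-2n$, the cycle $C$ has $2k$ components, where $k=n+2$.

\begin{lemma}\label{lemma-extend}
Let $A\in\operatorname{Pic}S$ satisfy $A+\ol A=-K_S$ and $A\cdot\ol A=2$. Then $A=\LL|_S$ for a unique line bundle $\LL$ on $Z$. It has degree one, $\LL+\ol\LL=F$, and the restriction $H^0(Z,\LL)\ra H^0(S,A)$ is bijective.
\end{lemma}

\noindent Proof.
By Proposition \ref{prop-basic} (iii), only the last assertion needs a proof. Conjugation and Serre duality give
$$
\chi(\LL-F)=\chi(-\ol\LL)=\chi(-\LL)=-\chi(\LL-2F).
$$
Restriction to $S$ gives
$$
\chi(\LL-F)-\chi(\LL-2F)=\chi(S,A+K_S)=1-\tfrac12A\cdot\ol A=0 .
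$$
Hence $\chi(\LL-F)=0$. The bundle $\LL-F$ has degree $-1$ and its Serre dual has degree $-3$. So its $H^0$ and $H^3$ vanish, and its $H^2$ vanishes by Proposition \ref{prop-basic} (i). Therefore $H^1(\LL-F)=0$ also, and the assertion follows.
\proofend

\subsection{The cycle is real}
Let $v_1,\dots,v_{2k}$ be the primitive vectors of the fan of $S$ in counterclockwise order, with $v_j$ corresponding to $C_j$. Since $H^1(\mathscr O_Z)=0$, the restriction $H^0(F)\ra H^0(-K_S)$ is surjective, with one-dimensional kernel. Hence the members of $|F|$ which contain $C$ form a pencil $\Lambda$, whose base locus is $C$.

\begin{lemma}\label{lemma-real}
If $n\ge3$, then $C$ and $\Lambda$ are real.
\end{lemma}

\noindent Proof.
The weights of $H^0(-K_S)$ form the set
$$
\Delta=\{m\in\ZZ^2\set\langle m,v_j\rangle\ge-1\text{ for all }j\},
$$
whose non-zero elements are primitive. The fixed part $B$ of $|-K_S|$ is the sum of those $C_j$ for which $v_j$ lies in the convex cone $\Delta^\vee=\{v\set\langle m,v\rangle\ge0\text{ for all }m\in\Delta\}$. It is the union of the curves in the base locus of $|F|$, so it is real. If $\Delta=\{0\}$, then $B=C$ and we are done. So assume $\Delta\ne\{0\}$.

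We have $B\neq0$. Otherwise $-K_S$ would be nef, and $K_S^2$ would be the lattice perimeter of a lattice polygon. This is at least three, whereas $8-2n\le2$.

Next we show that no component $\Gamma$ of $B$ is real. A fixed component does not move on $S$, so it is not a twistor line. Thus a real $\Gamma$ has $\Gamma\cdot f\ge2$. The movable part $P=-K_S-B$ is a non-zero effective class on $S_0$ too, and $(B+P)\cdot f=2$. Hence $\Gamma\cdot f=2$ and $P\cdot f=0$. Since $P^2\ge0$, the Hodge index theorem shows that $P$ is a multiple of $f$, so $P^2=0$. Therefore $|P|$ is composed with a toric ruling of $S$. Its fiber class is $f$, because the two classes are proportional and both have anticanonical degree two. But an invariant curve has intersection number at most one with the fibers of a toric ruling. This is a contradiction.

An involution of a chain of curves fixes a node or preserves a component. Since $\sigma$ has no fixed point, $B$ is therefore not a chain. It follows that $\Delta^\vee$ is a line and that both of its rays belong to the fan. Thus $\Delta=\{0,\pm m\}$ and $B=\Gamma+\ol\Gamma$. The character $m$ defines a ruling of $S$, with fiber class $h$ say, of which $\Gamma$ and $\ol\Gamma$ are sections. Since $|\langle m,v_j\rangle|\le1$, its two invariant fibers are reduced chains. They have $2n$ nodes in total, and their sum with $B$ is $C$. Every member of $|-K_S|$ is the sum of $B$ and two fibers. As $2h=-K_S-B$, we have $\ol h=h$.

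For each of the $2n$ nodes, let $e$ be the part of its fiber lying between $\Gamma$ and the node. These divisors are mutually orthogonal and satisfy
\begin{equation}\label{exc}
e^2=-1,\qquad e\cdot h=e\cdot\ol\Gamma=0,\qquad e\cdot\Gamma=1 .
\end{equation}
Together with $h$ and $\ol\Gamma$ they form a basis of $\operatorname{Pic}S$, so no other class satisfies \eqref{exc}. Hence $e':=h-\ol e$ is again one of them. We have $e'\ne e$, since $e\cdot\ol e=-e\cdot e'$ is even. The class $A=\Gamma+e+e'$ has conjugate $\ol\Gamma+2h-e-e'$, and satisfies the hypotheses of Lemma \ref{lemma-extend}. So there is a divisor $D$ of degree one with $D|_S=\Gamma+e+e'$, and $D+\ol D$ is a real member of $|F|$.

Suppose that $e$ and $e'$ lie in the same fiber $\Theta$, say with $e<e'$. Then $D|_S$ has a double component, so $(D+\ol D)|_S=B+2\Theta$. A component of $e'-e$ then lies in both $D$ and $\ol D$. It is disjoint from $B$, so $F$ has degree zero on it. On the other hand, the twistor line through any point of $D\cap\ol D$ meets $D$ in two points, so it lies in $D\cap\ol D$. Since $D\ne\ol D$, every curve in $D\cap\ol D$ is a twistor line, on which $F$ has degree two. This is a contradiction.

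Thus $e$ and $e'$ lie in different fibers, and $(D+\ol D)|_S=C$. The $n$ pairs $\{e,e'\}$ give $n$ distinct real members of $\Lambda$. Hence $\Lambda$ is real, and so is its base locus $C$.
\proofend

\vsp
From now on $n\ge3$, and we choose $S_0$ and the path from $S$ to $S_0$ inside $\Lambda$.

\begin{lemma}\label{lemma-half}
We have $\ol C_j=C_{j+k}$ and $v_{j+k}=-v_j$ for all $j$.
\end{lemma}

\noindent Proof.
The involution $\sigma$ of the cycle fixes no node. If it is not the half-turn, it is a reflection with two opposite real components. Since $C\cdot f=2$ on $S_0$, Proposition \ref{prop-basic} (ii) shows that one of them is a fiber of the ruling. Its two neighbors account for the whole of $C\cdot f$. So the other real component is a fiber too, and meets the same two neighbors. Then $2k=4$, which is excluded.

Thus $\ol C_j=C_{j+k}$, and the numbers $C_j^2=F\cdot C_j-2$ have period $k$. By the relations $v_{j-1}+v_{j+1}=-(C_j^2)v_j$, an element of $SL(2,\ZZ)$ sends every $v_j$ to $v_{j+k}$. It has order two, so it is $-1$.
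\proofend

\subsection{Recovering the torus action}
We can now compare $Z$ with the quotient of Section 2.

\vsp\noindent
{\bf Proof of Theorem \ref{thm-char}.}
Poon \cite{P86} showed that a compact simply connected self-dual manifold with positive scalar curvature and $b_2\le2$ is conformal to the round $S^4$, to the Fubini--Study $\PP^2$, or to one of his metrics on $2\PP^2$. All of these have an effective $K$-action. So for $n\le2$ the theorem follows from Propositions \ref{prop-basic} (i) and \ref{prop-known} (ii).

Let $n\ge3$. By Lemma \ref{lemma-half}, $v$ is nonsingular in the sense of \S 2.1, so it defines the torus $H$. The halves
$$
A_j=C_{j+1}+\dots+C_{j+k}
$$
satisfy $\ol A_j=A_{j+k}$, $A_j+A_{j+k}=C$ and $A_j\cdot A_{j+k}=2$. By Lemma \ref{lemma-extend} there are unique line bundles $\LL_j$ and divisors $D_j\in|\LL_j|$ of degree one with $D_j|_S=A_j$. The divisor $\ol D_j\in|\LL_{j+k}|$ contains $A_{j+k}$, so it equals $D_{j+k}$. The divisors $D_j+D_{j+k}$ $(1\le j\le k)$ are distinct members of $\Lambda$, different from $S$.

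We have $\LL_j+\LL_{j+k}=F$. Moreover, for $m\in\ZZ^2$,
\begin{equation}\label{div}
\sum_{j=1}^k\langle m,v_j\rangle(A_{j-1}-A_j)=\sum_{j=1}^{2k}\langle m,v_j\rangle C_j
\end{equation}
is the divisor of the character $m$ on $S$. By Proposition \ref{prop-basic} (iii), the corresponding combination of the $\LL_j$ is trivial. In view of \eqref{rho}, $t_j\mapsto\LL_j$ therefore defines a homomorphism from the character group of $H$ to $\operatorname{Pic}Z$, which sends $\tau$ to $F$. As this group is free, there is a principal $H$-bundle $\mathscr P\ra Z$ on which the sections of $\LL_j$ are the functions of weight $t_j$.

Let $z_j$ define $D_j$, and let $u_0,u_1$ be sections spanning $\Lambda$, with $u_0$ defining $S$. After rescaling the $z_j$, these functions on $\mathscr P$ satisfy \eqref{quadrics} for some distinct complex numbers $\lambda_j$. The resulting equivariant map $\mathscr P\ra Y$ takes values in $Y^\circ$. This is clear where $u\ne0$, that is, away from $C$. A point of $C$ lies on no component other than $C_a$ and $C_{a+1}$, for some $a$, and then it lies on none of the $A_j$ with $a<j<a+k$. We thus obtain a holomorphic map
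$$
\Psi:Z\ra Z(v,\lambda),
$$
whose target is a connected complex manifold by Lemmas \ref{lemma-chart} and \ref{lemma-proper}.

On the target consider the rational functions $\lambda=u_1/u_0$ and
$$
\phi_m=\prod_{j=1}^k(z_{j-1}/z_j)^{\langle m,v_j\rangle}\qquad(m\in\ZZ^2).
$$
The function $\phi_m$ has $G$-weight $m$, and together these functions separate general points. By \eqref{div}, $\Psi^*\phi_m$ restricts on $S$ to a non-zero multiple of the character $m$. Also $\Psi^*\lambda^{-1}$ vanishes to first order along $S\backslash C$. Hence $\Psi$ has rank three there. Its Jacobian is a section of $K_Z-\Psi^*K_{Z(v,\lambda)}$, which is trivial by Lemma \ref{lemma-chart}. So the Jacobian vanishes nowhere, and since $Z$ is compact, $\Psi$ is a covering. The target contains $\CC^3$ as a dense Zariski open set, so it is simply connected. Therefore $\Psi$ is an isomorphism, and $G$ acts effectively on $Z$.

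It remains to compare this action with the real structure $\sigma$ of $Z$. Since $\Lambda$ is real, $\lambda\circ\sigma$ is $G$-invariant. The divisor of $\phi_m\cdot\ol{\phi_m\circ\sigma}$ is a combination of the members $D_j+D_{j+k}$ of $\Lambda$. So this product is a rational function of $\lambda$, and $\ol{\phi_m\circ\sigma}$ has weight $-m$. It follows that $\sigma g=\ol g^{\,-1}\sigma$ for all $g\in G$. In particular $K$ commutes with $\sigma$, and so acts effectively on $M$ by conformal transformations. The Euler number of $M$ is $n+2\neq0$, and Proposition \ref{prop-known} (ii) completes the proof.
\proofend

\end{document}
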